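\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\QJ}{\mathrm{QJ}}
\newcommand{\SL}{\mathrm{SL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example*}{Example}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Elliptic Calogero--Moser series]{Quasi-Jacobi expansions and Langlands duality\\ of elliptic Calogero--Moser series}
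\author{Claude}
\date{Autonomous unpublished manuscript}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother
\subjclass[2020]{11F50, 11F11, 17B22, 81R12, 81T60}
\keywords{Affine root systems, Calogero--Moser systems, modular anomaly equations, quasi-Jacobi forms, $S$-duality}

\begin{abstract}
The non-stationary elliptic Calogero--Moser equation has a distinguished power series solution, which in type $A$ counts instantons in the presence of a surface operator. It is a prediction of $S$-duality that its expansion at large momentum consists of quasi-Jacobi forms and obeys a modular anomaly equation. We prove this to all orders, for every reduced irreducible root system, every coupling, and every non-zero level. We further show that $\tau\mapsto-\frac1\tau$ acts as a formal Fourier transform, which for the twisted systems exchanges Langlands dual root systems, and that the eigenvalues of the stationary systems have quasimodular high energy expansions.
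\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $R$ be a reduced irreducible root system in a Euclidean space $V$ of dimension $n$, with positive roots $R_+$, coroots $\alpha^\vee:=2\alpha/|\alpha|^2$, and Weyl group $W$. The inner product is extended bilinearly to $V_\C$. We fix a \emph{level} $\kappa\in\C\setminus\{0\}$ and $W$-invariant \emph{couplings} $m_\alpha=g_\alpha(g_\alpha-1)\in\C$. We set either $t_\alpha:=1$ for all $\alpha$ (the \emph{untwisted case}) or $t_\alpha:=\frac12|\alpha|^2$ for all $\alpha$ (the \emph{twisted case}). With $q:=e^{2\pi i\tau}$ and $\wp$ the Weierstrass function, let
\[
G_2(\tau):=-\frac1{24}+\sum_{k\ge1}\frac{q^k}{(1-q^k)^2},\qquad
P(x;\tau):=\sum_{k\in\Z}\frac{q^ke^{2\pi ix}}{(1-q^ke^{2\pi ix})^2}=\frac{\wp(x;\tau)}{(2\pi i)^2}+2G_2(\tau).
\]
The \emph{non-stationary elliptic Calogero--Moser equation} for a function $\Psi$ of $(z,\tau)\in V_\C\times\HH$ is
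\[
\left(\kappa D+\tfrac12\Delta\right)\Psi=U\Psi,\qquad U(z,\tau):=\sum_{\alpha\in R_+}\frac{|\alpha|^2}2m_\alpha P((\alpha,z);t_\alpha\tau),
\]
where $D:=\frac1{2\pi i}\frac\partial{\partial\tau}$, $\nabla:=\frac1{2\pi i}\frac{\partial}{\partial z}$, and $\Delta:=(\nabla,\nabla)$. The potential $U$ has its poles on the \emph{mirrors} $(\alpha,z)\in\Z+t_\alpha\tau\Z$. For a \emph{momentum} $a\in V$, the substitution $\Psi=e^{2\pi i(a,z)}q^{-\frac{|a|^2}{2\kappa}}Z$ turns the equation into
\begin{equation}\label{eq:main}
\cL Z=UZ,\qquad \cL:=(a,\nabla)+\tfrac12\Delta+\kappa D.
\end{equation}

For $\beta=(\mu,s)\in V\oplus\R$, write $e^\beta:=e^{2\pi i(\mu,z)}q^s$. Let $\widehat R_+$ be the set of \emph{positive affine roots}, that is, of pairs $(\alpha,kt_\alpha)$ with $\alpha\in R$ and $k\in\N$, or with $\alpha\in R_+$ and $k=0$. Let $\widehat Q_+$ be the monoid which they generate. Then
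\[
U=\sum_{b=(\alpha,s)\in\widehat R_+}\frac{|\alpha|^2}2m_\alpha\frac{e^b}{(1-e^b)^2},\qquad
\cL e^\beta=\omega_\beta e^\beta,\quad \omega_\beta(a):=(a,\mu)+\tfrac12|\mu|^2+\kappa s.
\]
Since $\omega_\beta$ is a non-zero polynomial for $\beta\neq0$, equation \eqref{eq:main} has a unique formal solution $Z=\sum_{\beta\in\widehat Q_+}C_\beta e^\beta$ with $C_\beta\in\C(a)$ and $C_0=1$. It is the nested sum
\begin{equation}\label{eq:nested}
Z=\sum_{\ell\ge0}\ \sum_{\substack{b_1,\dots,b_\ell\in\widehat R_+\\ j_1,\dots,j_\ell\ge1}}\ \prod_{i=1}^\ell\frac{|\alpha_i|^2m_{\alpha_i}j_i\,e^{j_ib_i}}{2\,\omega_{j_1b_1+\dots+j_ib_i}}\qquad(b_i=(\alpha_i,s_i)),
\end{equation}
which we call the \emph{Calogero--Moser series}. Expanding every $C_\beta$ at $a=\infty$ gives $Z=\sum_{k\ge0}Z_k$, where $Z_k$ is homogeneous of degree $-k$ in $a$ and $Z_0=1$. The $Z_k$ are iterated Lambert series, and \eqref{eq:nested} gives no hint of modularity.

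The reason to expect modularity comes from gauge theory. Negu\c t \cite{Ne} proved that in type $A$ the series $Z$ is the generating function of the Chern polynomials of affine Laumon spaces, up to a change of parameters and an explicit product which is independent of $a$. In physical terms, it is the instanton partition function of the $\mathcal N=2^*$ theory with a full surface operator. D'Hoker and Phong \cite{DP} attached the twisted systems to the other gauge groups.

Minahan, Nemeschansky, and Warner \cite{MNW} found that the expansion of the prepotential of this theory at large $a$ is governed by quasimodular forms and a \emph{modular anomaly equation}. Assuming $S$-duality, Bill\`o, Frau, Fucito, Lerda, and Morales \cite{BFFLM} extended this picture to all simple Lie algebras. Galakhov, Mironov, and Morozov \cite{GMM} and Nemkov \cite{Nem} proposed that $S$-duality acts perturbatively as a Fourier transform in $a$ (see also \cite{BFGLP}). For $\mathrm{SU}(N)$ with a surface operator, Ashok, Bill\`o, Dell'Aquila, Frau, John, and Lerda \cite{ABDFJL} predicted from $S$-duality that the expansion resums to elliptic functions and quasimodular forms satisfying an anomaly equation, and they checked the first orders in the semiclassical limit. In rank one, Kashani-Poor and Troost \cite{KT1,KT2} derived quasimodularity from a WKB analysis of the differential equation. Etingof and Kirillov \cite{EK} proved modular invariance for the finite-dimensional spaces of theta function solutions which exist at special levels. We are not aware of a proof of the predictions for $Z$ in higher rank.

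In this paper, we prove them for all $R$, $\kappa$, and $m_\alpha$. To state the results, let
\[
\varepsilon_\alpha:=\frac{2\kappa t_\alpha}{|\alpha|^2},\qquad \nu_\alpha:=-\frac{m_\alpha}{\varepsilon_\alpha},\qquad
\varpi(a):=\prod_{\alpha\in R_+}(a,\alpha),\qquad \Pi(a):=\prod_{\alpha\in R_+}\left(\frac{|(a,\alpha)|}{|\alpha|}\right)^{\nu_\alpha}.
\]
Let $\cO_k$ be the finite-dimensional space of homogeneous rational functions $f(a)$ of degree $-k$ for which $\varpi^kf$ is a polynomial. In Subsection \ref{sec:rankone} we define an explicit series $N(a)=\Pi(a)(1+O(a^{-1}))$, independent of $z$ and $\tau$, and we set
\[
F:=NZ=\sum_{k\ge0}F_k,
\]
where $F_k/\Pi$ is homogeneous of degree $-k$ in $a$. All identities for $F$ are to be read degree by degree, with shifts of $a$ expanded by Taylor's formula. Our first result resums each $F_k$.

\begin{thm}\label{T:cont}
Let $k\in\N_0$.
\begin{enumerate}[label=\rm(\arabic*),leftmargin=*]
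\item The coefficients of $F_k$ lie in $\Pi\cO_k$, and $F_k$ converges if $|e^b|<1$ for all $b\in\widehat R_+$.
\item The function $F_k$ continues meromorphically to $V_\C\times\HH$. Its poles lie on the mirrors and have order at most $k$.
\item For $w\in W$ and $\lambda\in M:=\sum_{\alpha\in R}\Z t_\alpha\alpha^\vee$, we have $F(wz+\lambda\tau,\tau;wa+\kappa\lambda)=F(z,\tau;a)$.
\end{enumerate}
\end{thm}

We next turn to duality. The \emph{dual system} consists of the roots $\alpha':=\alpha/t_\alpha$, with $t_{\alpha'}:=1/t_\alpha$, $m_{\alpha'}:=m_\alpha$, and the same level. It is the original system in the untwisted case, and the twisted system of the Langlands dual $R^\vee$ in the twisted case. Its series is denoted by $F'$; note that $\Pi'=\Pi$. Write $\partial$ for the gradient in $a$, let $\partial^2:=(\partial,\partial)$, and define
\[
X:=\kappa(z,\partial)+\frac\kappa{4\pi i}\partial^2.
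\]

\begin{thm}\label{T:dual}
We have
\[
\sum_{k\ge0}\tau^{-k}F_k'\left(\frac z\tau,-\frac1\tau;a\right)=\exp\left(\frac X\tau\right)F(z,\tau;a).
\]
\end{thm}

Let $\Psi$ and $\Psi'$ be the solutions which correspond to $F$ and $F'$. Theorem \ref{T:dual} says that, up to an elementary factor independent of $a$, the solution $\Psi(z,\tau;a)$ is the formal stationary phase expansion of
\[
\int e^{-\frac{2\pi i}\kappa(a,a')}\,\Psi'\left(\frac z\tau,-\frac1\tau;a'\right)da'.
\]

For the remaining results, we scale $R$ so that the shortest roots have $|\alpha|^2=2$, and we put $r:=\max_\alpha t_\alpha\in\{1,2,3\}$. Let $\QJ_k$ be the space of quasi-Jacobi forms of weight $k$ and index zero for $\Gamma_0(r)$ with poles on the mirrors. This space and its derivation $\frac\partial{\partial G_2}$ are defined in Subsection \ref{sec:QJ}. Throughout, $v:=\operatorname{Im}\tau$ and $y:=\operatorname{Im}z$.

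\begin{thm}\label{T:QJ}
Let $k\in\N_0$.
\begin{enumerate}[label=\rm(\arabic*),leftmargin=*]
\item We have $F_k\in\Pi\cO_k\otimes\QJ_k$. The completions $\widehat F_k$ are given by
\[
\sum_{k\ge0}\widehat F_k=\exp\left(\frac\kappa v(y,\partial)-\frac\kappa{8\pi v}\partial^2\right)F.
\]
\item We have the modular anomaly equation $\frac{\partial F}{\partial G_2}=-\kappa\,\partial^2F$.
\end{enumerate}
\end{thm}

Let $h(x;\tau):=-\frac1{2\pi i}\frac{\partial}{\partial x}\log\vartheta(x;\tau)$, where $\vartheta$ is the odd Jacobi theta function. In type $A$ we obtain the shape predicted in \cite{ABDFJL} for the full surface operator, without passing to the semiclassical limit.

\begin{cor}\label{C:typeA}
Let $R$ be of type $A_n$, with coordinates $z_1,\dots,z_{n+1}$. Then $F_k/\Pi$ is a polynomial in $G_2$, the Eisenstein series $G_4$ and $G_6$, and the functions $h(z_i-z_j)$, $\wp(z_i-z_j)$, and $\wp'(z_i-z_j)$, with coefficients in $\cO_k$.
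\end{cor}

Finally, we consider the stationary system. There is a unique series $Y$ in the $e^\beta$ ($\beta\in\widehat Q_+$), with coefficients in $\C(a)$ and with $z$-independent part equal to $1$, such that
\begin{equation}\label{eq:stat}
\left(\tfrac12\Delta-U\right)e^{2\pi i(a,z)}Y=\cE\,e^{2\pi i(a,z)}Y
\end{equation}
for some $\cE\in\C(a)[[q]]$. The series $\cE$ is the Rayleigh--Schr\"odinger series of the eigenvalue (compare \cite{La}).

\begin{thm}\label{T:stat}
Degree by degree, $\kappa\log F$ is a polynomial in $\kappa$. Write $\kappa\log F=\cW+\kappa\cV+O(\kappa^2)$.
\begin{enumerate}[label=\rm(\arabic*),leftmargin=*]
\item We have $\cW=\kappa\log\Pi+\sum_{k\ge1}\cW_{2k}$, where $\cW_{2k}$ is independent of $z$ and is an $\cO_{2k}$-valued quasimodular form of weight $2k$ on $\Gamma_0(r)$.
\item The expansion of $\cE$ at $a=\infty$ is $\frac12|a|^2-\sum_{k\ge1}D\cW_{2k}$, and $e^{2\pi i(a,z)+\cV}$ is a corresponding eigenfunction. The term of degree $-k$ in $\cV$ lies in $\cO_k\otimes\QJ_k$.
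\item We have
\[
\frac{\partial\cW}{\partial G_2}=-(\partial\cW,\partial\cW),\qquad \frac{\partial\cV}{\partial G_2}=-2(\partial\cW,\partial\cV)-\partial^2\cW.
\]
\end{enumerate}
\end{thm}

\begin{example*}
Let $p_\alpha:=(a,\alpha^\vee)$, and let $h_\alpha$, $P_\alpha$, and $G_\alpha$ be the values of $h$, $P$, and $G_2$ at $((\alpha,z);t_\alpha\tau)$. Then
\begin{align*}
\log\frac F\Pi&=\sum_{\alpha\in R_+}\frac{m_\alpha}{p_\alpha}h_\alpha+\sum_{\alpha\in R_+}\frac{m_\alpha}{p_\alpha^2}\left(\frac{\varepsilon_\alpha}2\left(h_\alpha^2-P_\alpha+2G_\alpha\right)-P_\alpha-\frac{2m_\alpha}{\varepsilon_\alpha}G_\alpha\right)+O\left(a^{-3}\right),\\
\cE&=\frac{|a|^2}2+\sum_{\alpha\in R_+}\frac{|\alpha|^2m_\alpha^2}{t_\alpha p_\alpha^2}DG_\alpha+O\left(a^{-4}\right).
\end{align*}
Interactions between different roots first appear in the term of degree $-3$ of $\log F$.
\end{example*}

Section \ref{sec:prelim} collects what we need about expansions at infinity, affine root systems, a hypergeometric series, and quasi-Jacobi forms. In Section \ref{sec:cont} we prove a functional equation for each simple affine reflection, and we deduce Theorem \ref{T:cont} without evaluating any of the sums in \eqref{eq:nested}. The modularity statements are proved in Section \ref{sec:mod}. Section \ref{sec:open} lists some cases which our results do not cover.

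\section{Preliminaries}\label{sec:prelim}

\subsection{Expansions at infinity}
Let $K_k$ be the space of all homogeneous rational functions of $a$ of degree $-k$. Every $f\in\C(a)$ has an expansion $\sum_{k\gg-\infty}f_k$ with $f_k\in K_k$, which is obtained from the Laurent expansion of $f(a/\eta)$ at $\eta=0$. We call $f_k$ the \emph{component of index $k$}. Put $K:=\prod_{k\ge0}K_k$, and let $\cO:=\prod_{k\ge0}\cO_k$, which is a subring of $K$.

Differentiation in $a$ preserves each of $K$, $\cO$, $\Pi K$, and $\Pi\cO$, and it raises the index by one. As $\Pi$ is $W$-invariant, the substitutions $a\mapsto wa+a_0$ with $w\in W$ and $a_0\in V_\C$ act on these four spaces. In terms of components, \eqref{eq:main} reads
\begin{equation}\label{eq:transport}
(a,\nabla)Z_k=\left(U-\tfrac12\Delta-\kappa D\right)Z_{k-1}.
\end{equation}
We write $[f]_0$ for the sum of those terms of a series $f$ which have $\mu=0$. Note that $[U]_0=0$.

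\subsection{Affine root systems}
The pairs $(\alpha,kt_\alpha)$ with $\alpha\in R$ and $k\in\Z$ form a reduced irreducible affine root system, and we use the following standard facts (see \cite{Ma}). There are simple roots $b_i=(\alpha_i,s_i)\in\widehat R_+$ for $0\le i\le n$, which form a basis of $V\oplus\R$ and satisfy $\widehat Q_+=\bigoplus_i\N_0b_i$. Here $s_i=0$ for $i\ge1$, whereas $\alpha_0$ is negative and $s_0=t_{\alpha_0}$. The reflection
\[
\sigma_i\beta:=\beta-(\mu,\alpha_i^\vee)b_i\qquad(\beta=(\mu,s))
\]
permutes $\widehat R_+\setminus\{b_i\}$. We let it act on the variables by
\[
\sigma_iz:=z-((\alpha_i,z)+s_i\tau)\alpha_i^\vee,\qquad \sigma_ia:=a-((\alpha_i,a)+s_i\kappa)\alpha_i^\vee,
\]
so that it sends $f(a)e^\beta$ to $f(\sigma_ia)e^{\sigma_i\beta}$. These substitutions generate the group of all maps $(z,a)\mapsto(wz+\lambda\tau,wa+\kappa\lambda)$ with $w\in W$ and $\lambda\in M$. For an affine root $b=(\alpha,s)$, put $p_b:=2((a,\alpha)+\kappa s)/|\alpha|^2$. A direct calculation gives
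\begin{equation}\label{eq:equiv}
\omega_\beta(\sigma_ia)=\omega_{\sigma_i\beta}(a),\qquad p_b(\sigma_ia)=p_{\sigma_ib}(a).
\end{equation}

We regard series supported on $\widehat Q_+$ as power series in $u_i:=e^{b_i}$, and we define the \emph{height} of $\beta=\sum_in_ib_i$ by $H(\beta):=\sum_in_i|\alpha_i|^2$. Since $(0,t_\alpha)$ is a sum of two positive roots, we have
\begin{equation}\label{eq:height}
H(\beta)=c_0s+O(|\mu|)\qquad\text{for some }c_0>0.
\end{equation}
The \emph{Weyl denominator} $\delta:=\prod_{b\in\widehat R_+}(1-e^b)$ converges on $V_\C\times\HH$. It has simple zeros along the mirrors and no other zeros, and $\sigma_i\delta=-u_i^{-1}\delta$. Both $U$ and $\delta$ are holomorphic on the polydisc $|u_0|,\dots,|u_n|<1$.

\subsection{A hypergeometric series and the normalizing factor}\label{sec:rankone}
For $m=g(g-1)$, let
\[
\phi(p;u):=\sum_{j\ge0}\frac{(g)_j(1-g)_j}{j!\,(p+1)_j}\xi^j={}_2F_1(g,1-g;p+1;\xi),\qquad \xi:=\frac u{u-1}.
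\]
This is both an element of $\C(p)[[u]]$ and an element of $\C[\xi][[p^{-1}]]$. It solves the hypergeometric equation
\begin{equation}\label{eq:hyp}
p\frac{d\phi}{d\xi}+\frac d{d\xi}\left(\xi(1-\xi)\frac{d\phi}{d\xi}\right)+m\phi=0,\quad\text{that is,}\quad \left(pu\frac d{du}+\Big(u\frac d{du}\Big)^2\right)\phi=\frac{mu}{(1-u)^2}\phi.
\end{equation}
Gauss's contiguous relation in the third parameter \cite[15.5.18]{DLMF} takes the form
\begin{equation}\label{eq:contig}
(1+u)\phi(p;u)=\phi(p-1;u)+\left(1-\frac m{p(p+1)}\right)u\,\phi(p+1;u).
\end{equation}
Let $\rho(p)=1-\frac mp+\dots\in\C[[p^{-1}]]$ be the value of $\phi$ at $\xi=1$. Equation \eqref{eq:hyp} is invariant under $(p,\xi)\mapsto(-p,1-\xi)$, and a solution in $\C[\xi][[p^{-1}]]$ is determined by its value at $\xi=0$. As $u\mapsto u^{-1}$ corresponds to $\xi\mapsto1-\xi$, we obtain
\begin{equation}\label{eq:phirefl}
\phi\left(-p;u^{-1}\right)=\rho(-p)\phi(p;u),\qquad \rho(p)\rho(-p)=1,
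\end{equation}
where the second identity is the first one at $\xi=1$.

Write $\rho_\alpha$ for the series $\rho$ with $m=m_\alpha$. By \eqref{eq:phirefl}, $\ell_\alpha:=\log\rho_\alpha$ is odd. Let $\ell_\alpha^{(-1)}=-m_\alpha\log|p|+O(p^{-2})$ be its termwise primitive, and define
\[
N_\alpha(p):=\exp\left(\sum_{j\ge0}\frac{B_j}{j!}\varepsilon_\alpha^{j-1}\ell_\alpha^{(j-1)}(p)\right)\in|p|^{\nu_\alpha}\left(1+p^{-1}\C[[p^{-1}]]\right),
\]
where $\sum_jB_j\frac{x^j}{j!}=\frac x{e^x-1}$. Then
\begin{equation}\label{eq:N}
N_\alpha(p+\varepsilon_\alpha)=\rho_\alpha(p)N_\alpha(p)=N_\alpha(-p).
\end{equation}
The first equality follows from the generating function of the $B_j$. The second holds because $-\frac12\ell_\alpha$ is the only odd term in the exponent. We define $N\in\Pi\cO$ to be the constant multiple of $\prod_{\alpha\in R_+}N_\alpha((a,\alpha^\vee))$ with leading term $\Pi$.

\begin{lem}\label{L:N}
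For $0\le i\le n$, we have $\sigma_iN=\rho_{\alpha_i}(p_{b_i})N$.
\end{lem}
\begin{proof}
For $\alpha\in R$, let $\widetilde\alpha$ be the positive affine root $(\alpha,s)$ with $s$ minimal. Then $p_{\widetilde\alpha}+p_{\widetilde{-\alpha}}=\varepsilon_\alpha$. By \eqref{eq:N}, the factor of $N$ which belongs to a pair $\pm\alpha$ therefore equals $N_\alpha(p_{\widetilde\alpha})$ for either choice of sign. Since $\sigma_i$ permutes $\widehat R_+\setminus\{b_i\}$, it permutes the $\widetilde\alpha$ with $\alpha\ne\pm\alpha_i$, and by \eqref{eq:equiv} it permutes the corresponding factors. The remaining factor $N_{\alpha_i}(p_{b_i})$ is sent to $N_{\alpha_i}(-p_{b_i})$, so \eqref{eq:N} gives the claim.
\end{proof}

\subsection{Quasimodular forms and quasi-Jacobi forms}\label{sec:QJ}
We have $G_2(-\frac1\tau)=\tau^2G_2(\tau)-\frac\tau{4\pi i}$, and hence
\begin{equation}\label{eq:PS}
\tau^{-2}P\left(\frac x\tau;-\frac1\tau\right)=P(x;\tau)-\frac1{2\pi i\tau}.
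\end{equation}
A \emph{quasimodular form} on $\Gamma_0(r)$ is a polynomial in $G_2$ whose coefficients are holomorphic modular forms. Equivalently (see \cite{KZ,Za}), a form of weight $k$ is a function $f$ with
\[
(c\tau+d)^{-k}f(\gamma\tau)=\sum_{j=0}^{J} f_j(\tau)\left(\frac c{c\tau+d}\right)^j\qquad\text{for all }\gamma=\begin{psmallmatrix}*&*\\c&d\end{psmallmatrix}\in\Gamma_0(r),
\]
where the $f_j$ are holomorphic and of moderate growth at the cusps.

Let $\Lambda$ be the lattice of all $\lambda\in V$ with $(\lambda,\alpha)\in\Z$ for every $\alpha\in R$, and let $\Lambda'\supset M$ be the corresponding lattice of the dual system. The following definition is modeled on \cite{Li,OP}.

\begin{defn*}
The space $\QJ_k$ consists of the meromorphic functions $f$ on $V_\C\times\HH$, with poles only on the mirrors, which satisfy the following conditions.
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
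\item The function $f$ is the constant term of a polynomial $\widehat f$ in $\frac1v$ and $\frac yv$ with meromorphic coefficients such that, for $\lambda\in\Lambda'$, $\lambda_0\in\Lambda$, and $\gamma\in\Gamma_0(r)$,
\[
\widehat f(z+\lambda\tau+\lambda_0,\tau)=\widehat f(z,\tau),\qquad \widehat f\left(\frac z{c\tau+d},\gamma\tau\right)=(c\tau+d)^k\widehat f(z,\tau).
\]
\item For some $\ell\in\N_0$, the function $\varpi(z)^\ell f$ is holomorphic near $z=0$, and its Taylor coefficients of degree $j$ are quasimodular forms of weight $k+j-\ell|R_+|$ on $\Gamma_0(r)$.
\end{enumerate}
\end{defn*}

The \emph{completion} $\widehat f$ is determined by $f$. Indeed, the transformation laws express the value of the polynomial $\widehat f$ at $\frac1v=\frac{2ic}{c\tau+d}$ and $\frac yv=\frac{cz-d\lambda}{c\tau+d}$ in terms of $f$, and these points are Zariski dense. We have $\QJ_k\QJ_l\subset\QJ_{k+l}$, and we define $\frac{\partial f}{\partial G_2}$ to be the coefficient of $\frac1{8\pi v}$ in $\widehat f$. This is a derivation. As $\widehat G_2=G_2+\frac1{8\pi v}$, it is the usual one on quasimodular forms.

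\section{Proof of Theorem \ref{T:cont}}\label{sec:cont}

\subsection{The functional equation for a simple reflection}
We reduce to rank one, in the spirit of the theory of Harish-Chandra series \cite{HO}. Fix $i$, and abbreviate $b=b_i$, $\alpha=\alpha_i$, $u=u_i$, $\sigma=\sigma_i$, and $p=p_b$. A \emph{string} is a set $\cS=\beta+\Z b$ with $\beta\in\widehat Q_+$. The strings form a monoid isomorphic to $\N_0^n$, and $\sigma$ reverses each of them. Let $\cR_i$ be the ring of formal sums
\[
f=\sum_{k\ge0}\sum_{\cS}f_{k,\cS},\qquad f_{k,\cS}\in K_k\otimes e^\beta\,\C\left[u^{\pm1},(1-u)^{-1}\right]\quad(\beta\in\cS).
\]
We identify an element of $\cR_i$ with its expansion at $u=0$. The reflection $\sigma$ acts on $\cR_i$, replacing $u$ by $u^{-1}$ in the rational functions. By \eqref{eq:equiv}, it commutes with $\cL$.

Let $U_b$ be the term of $U$ which belongs to $b$. The series $U-U_b$ and $\delta/(1-u)$ are supported on $\widehat Q_+$, and their coefficients are invariant under $\beta\mapsto\sigma\beta$. Thus they have only finitely many terms on each string. In particular, $U$ and $\delta$ lie in $\cR_i$, where they satisfy $\sigma U=U$ and $\sigma\delta=-u^{-1}\delta$.

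\begin{prop}\label{P:rational}
We have $Z\in\cR_i$, and each $Z_{k,\cS}$ has a pole of order at most $k$ at $u=1$.
\end{prop}
\begin{proof}
For $\beta=(\mu,s)$ in a string, put $\phi_\beta:=e^\beta\phi(p+(\mu,\alpha^\vee);u)$, where $\phi$ is formed with $m=m_\alpha$. Since
\[
\omega_{\beta+jb}=\omega_\beta+\tfrac12|\alpha|^2\left(j(p+(\mu,\alpha^\vee))+j^2\right),
\]
equation \eqref{eq:hyp} gives $(\cL-U_b)\phi_\beta=\omega_\beta\phi_\beta$. Let $\Phi_\cS$ be the space of finite $\C(a)$-linear combinations of the $\phi_\beta$ with $\beta\in\cS$.

Let $\beta'=(\mu',s')$ lie in a string $\cS'$, and let $l:=(\mu',\alpha^\vee)$. Then
\[
e^{\beta'}+e^{\sigma\beta'}=e^{\beta'-\frac l2b}\left(u^{\frac l2}+u^{-\frac l2}\right).
\]
The vector $\mu'-\frac l2\alpha$ is orthogonal to $\alpha$, and the last factor is a polynomial in $u^{\frac12}+u^{-\frac12}$ of the same parity as $l$. By \eqref{eq:contig}, multiplication by $u^{\frac12}+u^{-\frac12}$ sends $u^{\frac j2}\phi(p+j;u)$ to a linear combination of the same expressions with $j\pm1$ in place of $j$. Therefore multiplication by $e^{\beta'}+e^{\sigma\beta'}$ maps $\Phi_\cS$ into $\Phi_{\cS+\cS'}$.

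We show by induction on $\cS$ that the part $Z_\cS$ of $Z$ supported on $\cS$ lies in $\Phi_\cS$. For $\cS=\Z b$, we have $Z_\cS=\phi(p;u)$. For any other string, we have
\[
(\cL-U_b)Z_\cS=\left((U-U_b)Z\right)_\cS.
\]
The series $U-U_b$ has no terms on $\Z b$, so the right-hand side lies in $\Phi_\cS$ by the inductive hypothesis. As $\omega_\beta\ne0$ for all $\beta\in\cS$, the operator $\cL-U_b$ is bijective on $\Phi_\cS$ and injective on $e^\beta\C(a)((u))$. Hence $Z_\cS\in\Phi_\cS$. Since $\phi\in\C[\xi][[p^{-1}]]$, expanding at $a=\infty$ gives $Z\in\cR_i$.

The operator $(a,\nabla)$ raises the order of a pole at $u=1$ by exactly one, whereas $U-\frac12\Delta-\kappa D$ raises it by at most two. The bound on the order thus follows from \eqref{eq:transport} and $Z_0=1$.
\end{proof}

We need the following uniqueness statement twice, once for formal series and once for functions.

\begin{lem}\label{L:unique}
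Let $f=\sum_{k\ge0}f_k$ be a non-zero solution of \eqref{eq:main}. Assume either that $f\in\cR_i$, or that each $f_k$ is a finite $K_k$-linear combination of functions which are holomorphic for $|u_0|,\dots,|u_n|<1$ and periodic in $z$ with respect to the coroot lattice. Then the first non-zero component of $f$ is independent of $z$ and $\tau$.
\end{lem}
\begin{proof}
In both cases the components have expansions in the functions $e^{2\pi i(\mu,z)}$. If $f_k$ is the first non-zero component, then $(a,\nabla)f_k=0$, so $f_k=[f_k]_0$. Applying $[\,\cdot\,]_0$ to $(a,\nabla)f_{k+1}=(U-\frac12\Delta-\kappa D)f_k$ and using $[U]_0=0$ gives $\kappa Df_k=0$.
\end{proof}

\begin{prop}\label{P:reflection}
We have $\sigma Z=\rho_\alpha(p)^{-1}Z$ in $\cR_i$, and hence $\sigma F=F$ in $\Pi\cR_i$.
\end{prop}
\begin{proof}
The difference $\sigma Z-\rho_\alpha(p)^{-1}Z$ is a solution of \eqref{eq:main} in $\cR_i$. By \eqref{eq:phirefl}, it vanishes on the string $\Z b$, so it is zero by Lemma \ref{L:unique}. The second claim follows from Lemma \ref{L:N}.
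\end{proof}

\subsection{Poles in the momentum and convergence}
Solving \eqref{eq:transport} requires division by $(a,\mu)$ for all $\mu\neq0$ in the root lattice. We next show that almost all of the resulting poles cancel.

\begin{prop}\label{P:poles}
The coefficients of $Z_k$ lie in $\cO_k$, and $Z_k$ converges for $|u_0|,\dots,|u_n|<1$.
\end{prop}
\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Write $Z_k=\sum_\beta C_{\beta,k}e^\beta$. By the inductive hypothesis, the right-hand side of \eqref{eq:transport} is a series $\sum_\beta f_\beta e^\beta$ which converges on the polydisc and has coefficients in $\cO_{k-1}$. We have
\begin{equation}\label{eq:solve}
(a,\mu)C_{\beta,k}=f_\beta,\qquad \kappa D[Z_k]_0=\left[U(Z_k-[Z_k]_0)\right]_0,\qquad C_{0,k}=0.
\end{equation}
The first equation shows that $C_{\beta,k}\in\cO_k$ if $\mu$ is a non-zero multiple of a root. Only these coefficients enter the right-hand side of the second equation, so $C_{\beta,k}\in\cO_k$ for $\mu=0$ as well. Let $\Omega$ be the set of $\beta$ with $C_{\beta,k}\notin\cO_k$. It consists of those $\beta$ for which $\mu$ is not a multiple of a root and $C_{\beta,k}$ has a pole along $\mu^\perp$.

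We claim that $\Omega$ is stable under every $\sigma_i$. Let $\beta\in\Omega$ and $\cS=\beta+\Z b_i$. For $j\ne0$, the vector $\mu+j\alpha_i$ is not proportional to $\mu$, so $C_{\beta+jb_i,k}$ has no pole along $\mu^\perp$. A rational function of $u_i$ is determined by its expansion, and therefore
\[
Z_{k,\cS}-C_{\beta,k}e^\beta\in K_k\otimes e^\beta\C(u_i)
\]
has no pole along $\mu^\perp$. Let $w_i\in W$ be the reflection in $\alpha_i$. Compare the components of index $k$ in Proposition \ref{P:reflection}. By the inductive hypothesis, $Z_{k,\cS}$ is invariant under the substitution $(z,a)\mapsto(\sigma_iz,w_ia)$, up to terms whose poles in $a$ lie on root hyperplanes. Thus $Z_{k,\cS}-C_{\beta,k}(w_ia)e^{\sigma_i\beta}$ has no pole along $(w_i\mu)^\perp$. It follows that $C_{\sigma_i\beta,k}$ has a pole there, which proves the claim.

If $\Omega$ is non-empty, choose $\beta=\sum_in_ib_i\in\Omega$ of minimal height. Since $0<|\mu|^2=\sum_in_i(\mu,\alpha_i)$, we have $(\mu,\alpha_i)>0$ for some $i$. Then $\sigma_i\beta\in\Omega$ has smaller height, which is a contradiction. Hence all $C_{\beta,k}$ lie in $\cO_k$.

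The bilinear map $(\mu,f)\mapsto(a,\mu)f$ on $V\times\cO_k$ takes values in a finite-dimensional space, and it vanishes only if $\mu=0$ or $f=0$. By compactness of the unit spheres, $\|(a,\mu)f\|\gg|\mu|\,\|f\|$ for any fixed norms. As $\mu$ runs through a lattice, we obtain $\|C_{\beta,k}\|\ll\|f_\beta\|$ uniformly for $\mu\ne0$. Thus $Z_k-[Z_k]_0$ converges on the polydisc, and by \eqref{eq:solve} so does $[Z_k]_0$.
\end{proof}

\subsection{Meromorphic continuation}
We now adapt the classical argument which shows that series invariant under an affine Weyl group are theta functions \cite{Ma,Lo,KP}.

\begin{proof}[Proof of Theorem \ref{T:cont}]
Part (1) follows from Proposition \ref{P:poles}, because $N\in\Pi\cO$.

For part (2), let $k\ge1$ and work modulo components of index greater than $k$. Put
\[
G:=\delta^k(F_0+\dots+F_k)=\sum_{\beta\in\widehat Q_+}G_\beta e^\beta,
\]
and let $\Sigma$ be the set of $\beta$ with $G_\beta\ne0$. For every $i$, Proposition \ref{P:rational} shows that $G$ has only finitely many terms on each string $\beta+\Z b_i$. Proposition \ref{P:reflection} gives
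\begin{equation}\label{eq:G}
G\equiv(-u_i)^k\sigma_iG,
\end{equation}
and this identity may therefore be read coefficient by coefficient. It follows that $\Sigma$ is stable under the maps
\[
\beta\mapsto\sigma_i\beta+kb_i=\beta+jb_i,\qquad j:=k-(\mu,\alpha_i^\vee).
\]
Such a map increases $|\mu|^2$ by $jk|\alpha_i|^2$ and $H(\beta)$ by $j|\alpha_i|^2$, so it preserves $|\mu|^2-kH(\beta)$. If $\beta=\sum_in_ib_i$ has minimal height in its orbit in $\Sigma$, then $(\mu,\alpha_i^\vee)\le k$ for all $i$, and hence $|\mu|^2=\sum_in_i(\mu,\alpha_i)\le\frac k2H(\beta)$. We conclude that
\begin{equation}\label{eq:parab}
|\mu|^2\le kH(\beta)\qquad\text{for all }\beta\in\Sigma.
\end{equation}

By part (1), $G$ converges on the unit polydisc, so $\|G_\beta\|\ll_\eta e^{\eta H(\beta)}$ for every $\eta>0$. On the other hand, \eqref{eq:height} and \eqref{eq:parab} give
\[
\left|e^\beta\right|=e^{-2\pi(sv+(\mu,y))}=\exp\left(-\frac{2\pi v}{c_0}H(\beta)+O\left(\sqrt{H(\beta)}\right)\right)\qquad(\beta\in\Sigma),
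\]
locally uniformly on $V_\C\times\HH$. Thus $G$ converges to a holomorphic function on all of $V_\C\times\HH$, which proves (2).

In particular, \eqref{eq:G} holds as an identity of functions. Since $\sigma_i\delta=-u_i^{-1}\delta$ and $k$ is arbitrary, the meromorphic continuation satisfies $F(\sigma_iz,\tau;\sigma_ia)=F(z,\tau;a)$ for all $i$. These substitutions generate those in (3).
\end{proof}

\begin{rem}
By \eqref{eq:height} and \eqref{eq:parab}, the function $\delta^kF_k$ is holomorphic in $z\in V_\C$ and $q^{s_0}$ for $|q|<1$, including $q=0$. The quotient $\delta/\varpi(z)$ is holomorphic and non-zero near $z=0$ in the same range. Hence the Taylor coefficients of $\varpi(z)^kF_k$ at $z=0$ are holomorphic on $\HH$ and bounded as $v\to\infty$.
\end{rem}

\section{Proofs of Theorems \ref{T:dual}, \ref{T:QJ}, and \ref{T:stat}}\label{sec:mod}

For a series $f=\sum_kf_k$ of meromorphic functions with values in $\Pi K$, and for $\gamma=\begin{psmallmatrix}*&*\\c&d\end{psmallmatrix}\in\SL_2(\R)$, define
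\[
(f|\gamma)(z,\tau):=\exp\left(-\frac{cX}{c\tau+d}\right)\sum_{k\ge0}(c\tau+d)^{-k}f_k\left(\frac z{c\tau+d},\gamma\tau\right).
\]
This is a right action. Indeed, write $j_\gamma(\tau):=c\tau+d$. Dividing $z$ by $j_\gamma$ and the component of index $k$ by $j_\gamma^k$ replaces $X$ by $j_\gamma^{-2}X$. The identity which is then required is the logarithmic derivative of $j_{\gamma_1\gamma_2}(\tau)=j_{\gamma_1}(\gamma_2\tau)j_{\gamma_2}(\tau)$. We let $S:=\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix}$ and $T:=\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$.

\subsection{Proof of Theorem \ref{T:dual}}
We have to show that $F'|S=F$. The first step is a version of Appell's transformation of the heat equation.

\begin{lem}\label{L:appell}
The series $F'|S$ solves \eqref{eq:main}.
\end{lem}
\begin{proof}
Put $\iota:=\frac1{2\pi i}$ and $\nu:=\sum_{\alpha\in R_+}\nu_\alpha$. Conjugation by $e^{X/\tau}$ acts by
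\[
a\mapsto a+\frac\kappa\tau(z+\iota\partial),\qquad \nabla\mapsto\nabla-\frac{\kappa\iota}\tau\partial,\qquad D\mapsto D+\frac{\iota X}{\tau^2}.
\]
After inserting this into $\cL$, the terms with $(\partial,\nabla)$, $(z,\partial)$, and $\partial^2$ cancel, and we are left with
\begin{equation}\label{eq:conj}
e^{\frac X\tau}\cL e^{-\frac X\tau}=\cL+\frac\kappa\tau\left((z,\nabla)-\iota(a,\partial)\right).
\end{equation}
Let a star denote evaluation at $(\frac z\tau,-\frac1\tau)$, and put $J_k:=\tau^{-k}(F'_k)^*$ and $J:=\sum_kJ_k$. By homogeneity, $(a,\partial)J_k=(\nu-k)J_k$. The chain rule then gives
\begin{gather*}
(a,\nabla)J_{k+1}=\tau^{-k-2}\left((a,\nabla)F'_{k+1}\right)^*,\qquad \Delta J_k=\tau^{-k-2}(\Delta F'_k)^*,\\
\left(D+\frac{(z,\nabla)-\iota(a,\partial)}\tau\right)J_k=\tau^{-k-2}(DF'_k)^*-\frac{\iota\nu}\tau J_k.
\end{gather*}
Let $U'$ be the potential of the dual system, so that $\cL F'=U'F'$. It follows that the operator \eqref{eq:conj} sends $J$ to $(\tau^{-2}(U')^*-\frac{\kappa\iota\nu}\tau)J$. Using \eqref{eq:PS} with $t_\alpha\tau$ in place of $\tau$, we find
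\[
\tau^{-2}(U')^*=\sum_{\alpha\in R_+}\frac{|\alpha|^2m_\alpha}{2(t_\alpha\tau)^2}P\left(\frac{(\alpha,z)}{t_\alpha\tau};-\frac1{t_\alpha\tau}\right)=U-\frac\iota\tau\sum_{\alpha\in R_+}\frac{|\alpha|^2m_\alpha}{2t_\alpha}=U+\frac{\kappa\iota\nu}\tau.
\]
Thus \eqref{eq:conj} sends $J$ to $UJ$. The claim follows, since $U$ commutes with $X$ and $F'|S=e^{-X/\tau}J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dual}]
Let $\widetilde F:=F'|S=e^{-X/\tau}J$. The map $(z,\tau)\mapsto(\frac z\tau,-\frac1\tau)$ matches the mirrors of the two systems. By Theorem \ref{T:cont} for the dual system, the components of $\widetilde F$ are therefore holomorphic for $|u_0|,\dots,|u_n|<1$.

The lattice $M'$ of the dual system is the coroot lattice of $R$. For $\lambda_0\in M'$, we have $\frac{z+\lambda_0}\tau=\frac z\tau-\lambda_0(-\frac1\tau)$, so Theorem \ref{T:cont} (3) gives $J(z+\lambda_0,\tau)=e^{\kappa(\lambda_0,\partial)/\tau}J(z,\tau)$. Hence $\widetilde F(z+\lambda_0,\tau)=\widetilde F(z,\tau)$. We may thus apply Lemma \ref{L:unique} to $\widetilde F/N$. Subtracting multiples of $Z$ one index at a time, we obtain $\widetilde F=\chi F$ for some $\chi\in K$ with leading term $1$.

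By its definition as a series, $F'$ is periodic in $z$ with respect to $\Lambda'$. Therefore
\begin{equation}\label{eq:ell}
\widetilde F(z+\lambda\tau,\tau)=e^{-\kappa(\lambda,\partial)}\widetilde F(z,\tau)\qquad(\lambda\in\Lambda').
\end{equation}
For $\lambda\in M$, the same law holds for $F$ by Theorem \ref{T:cont} (3), so $\chi(a-\kappa\lambda)=\chi(a)$. If $\chi\ne1$, then the first non-zero component of $\chi-1$ is annihilated by $(\lambda,\partial)$ for all $\lambda\in M$. It is then constant, although it has negative degree. Hence $\chi=1$.
\end{proof}

\subsection{Proofs of Theorem \ref{T:QJ} and Corollary \ref{C:typeA}}

\begin{proof}[Proof of Theorem \ref{T:QJ}]
Theorem \ref{T:dual}, applied to both systems, gives $F'|S=F$ and $F|S=F'$. With our scaling, $F$ is a series in $q$ and $F'$ is a series in $q^{\frac1r}$, so $F|T=F$ and $F'|T^r=F'$. Thus $F$ is invariant under $S^2$, $T$, and $ST^rS^{-1}$, which generate $\Gamma_0(r)$ for $r\le3$. Together with \eqref{eq:ell}, this yields
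\begin{align}
\sum_{k\ge0}(c\tau+d)^{-k}F_k\left(\frac z{c\tau+d},\gamma\tau\right)&=\exp\left(\frac{cX}{c\tau+d}\right)F(z,\tau)&&(\gamma\in\Gamma_0(r)),\label{eq:modlaw}\\
F(z+\lambda\tau+\lambda_0,\tau)&=e^{-\kappa(\lambda,\partial)}F(z,\tau)&&(\lambda\in\Lambda',\ \lambda_0\in\Lambda).\label{eq:elllaw}
\end{align}
The translation in \eqref{eq:elllaw} adds $\lambda$ to $\frac yv$. The substitution in \eqref{eq:modlaw} acts by
\[
\frac yv\mapsto(c\tau+d)\left(\frac yv-\frac{cz}{c\tau+d}\right),\qquad \frac1v\mapsto(c\tau+d)^2\left(\frac1v-\frac{2ic}{c\tau+d}\right).
\]
In both cases, the resulting change of $\exp(\frac\kappa v(y,\partial)-\frac\kappa{8\pi v}\partial^2)$ cancels the operator on the right-hand side. Hence the functions $\widehat F_k$ in the theorem satisfy condition (i) in the definition of $\QJ_k$.

For condition (ii), multiply the component of index $k$ in \eqref{eq:modlaw} by $\varpi(z)^k$ and compare Taylor coefficients at $z=0$. A coefficient of degree $j$ of $\varpi(z)^kF_k$ then satisfies the quasimodular transformation law of weight $k+j-k|R_+|$. The functions occurring in this law are linear combinations of Taylor coefficients of the $\varpi(z)^lF_l$ with $l\le k$. By the remark at the end of Section \ref{sec:cont}, all of them are holomorphic on $\HH$ and bounded at the cusp $\infty$. The same remark for $F'$, combined with $F|S=F'$, gives moderate growth at the cusp $0$. As $\Gamma_0(r)$ has no other cusps, this proves (1). Part (2) is obtained by extracting the coefficient of $\frac1{8\pi v}$ in (1).
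\end{proof}

\begin{proof}[Proof of Corollary \ref{C:typeA}]
Let $\widetilde M:=\C[G_2,G_4,G_6]$, and let $T_i$ be the shift $z_i\mapsto z_i+\tau$. For $d\in\N$, let $\cQ_d$ be the ring of meromorphic functions $f$ on $\C^d\times\HH$ with the following properties:
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item the poles of $f$ lie on the divisors $z_i-z_j\in\Z+\tau\Z$ with $i\neq j$;
\item for each $i$, the function $f$ is $1$-periodic in $z_i$ and is annihilated by a power of $T_i-1$;
\item every translate of $f$ under the $T_i^{\pm1}$, multiplied by a suitable power of $\prod_{i<j}(z_i-z_j)$, is holomorphic near $z=0$ and has Taylor coefficients in $\widetilde M$.
\end{enumerate}
By Theorem \ref{T:QJ} and \eqref{eq:elllaw}, the coordinates of $F_k$ in a basis of $\Pi\cO_k$ lie in $\cQ_{n+1}$. The functions $h^{(l)}(z_i-z_j)$ with $l\ge0$ also lie in $\cQ_d$, and for $l\ge1$ they are polynomials in $\wp(z_i-z_j)$ and $\wp'(z_i-z_j)$ over $\widetilde M$. It therefore suffices to show that they generate $\cQ_d$ over $\widetilde M$. We do this by induction on $d$, with the usual partial fraction argument (compare \cite{GM}).

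For $d=1$, property (b) shows that the $j$-th Fourier coefficient of $f$ is annihilated by a power of $q^j-1$. Thus $f$ is independent of $z_1$, and $f\in\widetilde M$ by (c).

Let $d\ge2$, and suppose that $(T_d-1)^{l+1}f=0$. Then $f_1:=\frac1{l!}(T_d-1)^lf\in\cQ_d$ is elliptic in $z_d$. Since $h(x+\tau)=h(x)+1$, the difference $f-h(z_d-z_1)^lf_1$ is annihilated by $(T_d-1)^l$. We may therefore assume that $f$ is elliptic in $z_d$.

The Laurent coefficients of an element of $\cQ_d$ at $z_d=z_i$ lie in $\cQ_{d-1}$; for (b) and (c), note that $T_i$ acts on these coefficients as $T_iT_d$ acts on the function. As $h$ has a simple pole at $0$, we can remove all poles of $f$ in $z_d$ by subtracting a $\cQ_{d-1}$-linear combination of the $h^{(l)}(z_d-z_i)$. The remainder is entire and $1$-periodic in $z_d$, and its derivative in $z_d$ is elliptic. Hence it is independent of $z_d$ and lies in $\cQ_{d-1}$.
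\end{proof}

\subsection{Proof of Theorem \ref{T:stat}}
We let the level vary, and we separate off the part of $Z$ which is singular at $\kappa=0$.

\begin{proof}
Put $Y^\kappa:=Z/[Z]_0$ and $e^\kappa:=\kappa D\log[Z]_0$, where the superscript only records the level. Equation \eqref{eq:main} becomes $\cL Y^\kappa+e^\kappa Y^\kappa=UY^\kappa$, and $[Y^\kappa]_0=1$. Thus $Y_0^\kappa=1$, $e_0^\kappa=0$, and for $k\ge1$
\[
(a,\nabla)Y^\kappa_k=\left(U-\tfrac12\Delta-\kappa D\right)Y^\kappa_{k-1}-\sum_{j=1}^{k-1}e^\kappa_jY^\kappa_{k-1-j},\qquad [Y^\kappa_k]_0=0,\qquad e^\kappa_k=[UY^\kappa_k]_0.
\]
This recursion determines $Y_k^\kappa$ and $e_k^\kappa$, and it shows that they are polynomials in $\kappa$ of degree at most $k$. At $\kappa=0$ it is the recursion for the expansion of \eqref{eq:stat} at $a=\infty$, so $Y^0=Y$ and $\cE=\frac12|a|^2-e^0$. Moreover,
\begin{equation}\label{eq:logF}
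\kappa\log F=\kappa\log N+D^{-1}e^\kappa+\kappa\log Y^\kappa,
\end{equation}
where $D^{-1}$ denotes the primitive without constant term. The components of $\kappa\log N$ are polynomials in $\kappa$ by the definition of $N_\alpha$, and $\kappa\log\Pi$ is independent of $\kappa$. Hence each component of \eqref{eq:logF} is a polynomial in $\kappa$.

By Theorem \ref{T:QJ}, the component of index $k\ge1$ lies in $\cO_k\otimes\QJ_k$ for every $\kappa\ne0$. By interpolation, so does each of its coefficients in $\kappa$. Formula \eqref{eq:logF} shows that $\cW$ is independent of $z$. Its component of index $k\geq1$ is therefore quasimodular of weight $k$ by condition (ii), and it vanishes for odd $k$ because $-1\in\Gamma_0(r)$. This proves (1). Formula \eqref{eq:logF} also shows that $D\cW=e^0$ and that $\cV-\log Y$ is independent of $z$, which proves (2). Finally, Theorem \ref{T:QJ} (2) gives
\[
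\frac{\partial\log F}{\partial G_2}=-\kappa\left(\partial^2\log F+(\partial\log F,\partial\log F)\right),
\]
and (3) follows by comparing the coefficients of $\kappa^{-1}$ and $\kappa^0$.
\end{proof}

\section{Variations and open questions}\label{sec:open}

\subsection{Non-reduced root systems}
The Inozemtsev system of type $BC_n$ has five couplings, four of which belong to the half periods. Our rank one calculation does not cover it, because two of the simple affine roots then give potentials with poles at both $u=1$ and $u=-1$. We expect Theorem \ref{T:dual} to hold in this case too, with $S$ permuting the couplings.

\subsection{Generators in other types}
Corollary \ref{C:typeA} relies on partial fractions in one variable at a time, which is special to type $A$. For other root systems, mirrors can meet at non-trivial torsion points. Is $F_k/\Pi$ nevertheless always a polynomial in the $h_\alpha$, their derivatives, and quasimodular forms?

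\subsection{Instanton counting}
Our theorems concern the solution of \eqref{eq:main}. Their interpretation in terms of instantons rests on \cite{Ne} in type $A$, and we do not prove such an interpretation for other groups. The predictions of \cite{ABDFJL} also include surface operators attached to other parabolic subgroups. These are not described by \eqref{eq:main} and are not treated here.

\subsection{Summation of the expansion}
Each $F_k$ is a meromorphic function, but we make no claim about the convergence of $\sum_kF_k$. It would be interesting to know whether this series is Borel summable, and to describe its Stokes phenomenon along the root hyperplanes.

\end{document}
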